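\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eye}{\mathrm{I}}
\newcommand{\Adj}{\mathsf{A}}
\newcommand{\Lap}{\mathsf{L}}
\newcommand{\Mlap}{\mathsf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Proj}{\mathsf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\daclgg}{\texttt{dac+}$(\Lap\partial,\partial)$}
\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textsl{(#1):}}}
\newcommand{\oprocend}{\unskip\hfill$\bullet$}

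\begin{document}

\title{Finite-length convergence and rates for distributed\\
  dynamic economic dispatch with storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper studies the dispatch of distributed energy resources with
  storage over directed networks, for convex costs that need be neither
  smooth nor strictly convex. Cherukuri and Cort\'es proved that their
  coordination dynamics approaches the solution set on weight-balanced
  digraphs, under a regularity assumption, a strong Slater condition,
  and a condition on the gains. We remove the first two hypotheses and
  weaken the third. We show that every trajectory has finite length,
  converges to a single optimizer, and has an error that is integrable
  and $o(1/t)$. Convergence is exponential for piecewise
  linear-quadratic costs. We then design a dynamics that works on every
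  strongly connected digraph with arbitrary positive, locally chosen
  parameters. It has the same guarantees, the $o(1/t)$ bound holding for
  almost every choice of the initial penalty weights. Both results rest
  on a geometric theorem: a curve that crosses a nested family of convex
  sets at an angle bounded away from zero has length at most a constant
  times its diameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

A grid with many small generators and batteries needs dispatch
algorithms that run without a central coordinator. Storage makes their
analysis harder. The cost of a unit depends on the sum of the power it
injects and the power it stores, so the objective is not strictly convex
in the decision variables and there may be a continuum of optimal
schedules. Convergence to the solution set then leaves open whether the
units ever settle on one schedule, and it says nothing about how long
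they must wait. Our goal is to answer both questions, and to do so
without parameters that depend on network-wide data.

\emph{Literature review:} Our point of departure is the work of
Cherukuri and Cort\'es~\cite{CC} on dynamic economic dispatch with
storage (DEDS), which extends their treatment of static
dispatch~\cite{CC15,CC16}. Their main result~\cite[Theorem~4.5]{CC}
gives convergence to the solution set, with no rate, on a fixed
weight-balanced digraph. Primal-dual dynamics for resource allocation
have been analyzed on undirected graphs~\cite{YHL} and, for strongly
convex costs, on weight-balanced digraphs~\cite{DLH,NLL}. The
exponential rate in~\cite{NLL} also requires smooth costs and the
absence of local constraints. Adaptive exact penalties avoid the need
to bound the multipliers and yield asymptotic convergence for nonsmooth
costs~\cite{JLQ,Lian1}, also under switching topologies~\cite{Chai}.
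Adaptive designs for unbalanced digraphs, based on estimating a null
vector of the Laplacian, appear in~\cite{ZLWJ,Lian2}. In discrete time,
\cite{Yang} coordinates energy resources over jointly connected
digraphs. The method of~\cite{AH} converges to an optimizer for convex
costs on time-varying digraphs. Its $O(1/k)$ rate is for averaged
iterates and uses a growing number of communication rounds per
iteration. The recent work~\cite{KA} uses one round per iteration and
obtains an averaged $O(1/k)$ dual rate, for strongly convex costs and
doubly stochastic weights. For constrained dispatch over digraphs with
merely convex, nonsmooth costs, we know of no earlier result that gives
finite length, an $o(1/t)$ rate for the state itself, or an exponential
rate for all piecewise linear-quadratic costs.

The obstacle is that a directed Laplacian is not symmetric. The
dynamics then crosses the sublevel sets of the cost obliquely, and the
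distance to an optimizer need not decrease. For \emph{orthogonal}
crossing, Manselli and Pucci~\cite{MP} bounded the length of a curve by
a multiple of the mean width of its convex hull. Their bound has been
extended to self-contracted curves in Euclidean~\cite{DDDL} and
finite-dimensional normed spaces~\cite{ST}. The work~\cite{DDD} treats
curves whose remaining part lies in a uniformly pointed cone, which
oblique crossing does not guarantee. It also shows that merely avoiding
a cone is compatible with infinite length. For descent under an angle
condition, finite length is classically derived from a {\L}ojasiewicz
inequality~\cite{AMA}, but convex functions may satisfy no inequality
of this type~\cite{BDLM}.

\emph{Statement of contributions:} We first extend the length bound
of~\cite{MP} to every crossing angle, in every dimension
(Theorem~\ref{th:length}). We use it to strengthen the main theorem
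of~\cite{CC} for the same dynamics (Theorem~\ref{th:dac}). The
regularity assumption, the strong Slater condition, and the
differentiability of the costs are dropped, and the range of gains is
enlarged. The conclusion becomes finite length, convergence to a point,
and rates. Finally, we design a dynamics that also dispenses with weight
balance, the gain condition, and the bound on the penalty parameter
(Theorem~\ref{th:free}). An example shows that the exponent in the
$o(1/t)$ rate cannot be improved for either dynamics.

\emph{Notation:} We write $\norm{\cdot}$ for the Euclidean norm and the
induced matrix norm, $(x;y)$ for concatenation, $\otimes$ for the
Kronecker product, $\eye$ for an identity matrix, and $\ones$ for a
vector of ones. We let $[u]^+=\max\{0,u\}$, and $|J|$ is the length of
an interval~$J$. The length of a locally absolutely continuous curve
$\Gamma$ is $\int\norm{\dot\Gamma}\,dt$. The letter $C$ denotes a
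positive constant that may change from line to line. It may depend on
the data and on the trajectory, but never on time.

\section{Preliminaries}\label{sec:prelim}

We collect the facts on graphs, convex functions, and optimization that
the proofs use.

\emph{Graph theory:} A digraph on $n\ge2$ vertices is described by its
adjacency matrix $\Adj=(a_{ij})\ge0$, where $a_{ii}=0$ and $a_{ij}>0$
means that $i$ receives information from~$j$. We use the two Laplacians
\[
  \Lap=\diag(\Adj\ones)-\Adj,\qquad \Mlap=\diag(\Adj^\top\ones)-\Adj ,
\]
so that $\Lap\ones=0$ and $\ones^\top\Mlap=0$. If the digraph is
strongly connected, the Perron--Frobenius theorem gives a vector $\pi$
with positive entries and $\Mlap\pi=0$. The digraph is
\emph{weight-balanced} if $\Lap=\Mlap$. When both properties hold, the
second smallest eigenvalue $\lambda_2$ of $\Lap+\Lap^\top$ is positive
and
\begin{equation}\label{eq:lap}
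  y^\top\Lap y=\tfrac12\sum_{i,j}a_{ij}(y_i-y_j)^2
  \ge\tfrac{\lambda_2}{2}\norm{y-\tfrac1n(\ones^\top y)\ones}^2 .
\end{equation}
In this case, let $\chi$ be the least constant with $\norm{\Lap
y}^2\le\chi\,y^\top\Lap y$ for all $y$, and let
$d_{\max}=\max_i\sum_ja_{ij}$. From~\eqref{eq:lap} and the
Cauchy--Schwarz bound $(\Lap y)_i^2\le
d_{\max}\sum_ja_{ij}(y_i-y_j)^2$ we get
\begin{equation}\label{eq:chi}
  \chi\le\min\{2d_{\max},\,2\norm{\Lap}^2/\lambda_2\}.
\end{equation}

\emph{Nonsmooth analysis:} A convex function $F:\real^N\to\real$ is
Lipschitz on bounded sets. Its subdifferential $\partial F$ is upper
semicontinuous, is bounded on bounded sets, and has nonempty, compact,
convex values~\cite{Rock}. If $x(\cdot)$ is locally absolutely
continuous, then so is $F(x(\cdot))$ and, for almost every $t$,
\begin{equation}\label{eq:chain}
  \tfrac{d}{dt}F(x(t))=\zeta^\top\dot x(t)
  \quad\text{for all }\zeta\in\partial F(x(t)),
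\end{equation}
because $s\mapsto F(x(s))-\zeta^\top x(s)$ is minimal at $s=t$. We call
$F$ \emph{piecewise linear-quadratic} (PLQ) if $\real^N$ is a finite
union of polyhedra on each of which $F$ is a polynomial of degree at
most two. Sums of PLQ functions are PLQ.

\emph{Differential inclusions:} Our systems have the form $\dot
X=G(t,X,\zeta)$ with $\zeta\in\partial F(x)$, where $x$ is part of the
state~$X$. The map $G$ is affine in $\zeta$ and continuous, apart from
isolated jumps in~$t$. A trajectory is a maximal, locally absolutely
continuous $X(\cdot)$ that satisfies these relations almost everywhere
for some measurable $\zeta(\cdot)$. Trajectories exist from every
initial state and are defined on $[0,\infty)$ unless they become
unbounded in finite time~\cite{Fil}.

\emph{Constrained optimization and exact penalty functions:} Let
$\tilde x$ minimize a convex $\varphi:\real^N\to\real$ subject to
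finitely many affine constraints $g_j(x)\le0$ and $Ax=l$. Then there is
a Lagrange multiplier, that is, a pair $(\lambda,\mu)$ with
$\lambda\ge0$ and $\varphi(\tilde x)\le\varphi(x)+\lambda^\top
g(x)+\mu^\top(Ax-l)$ for all $x$. No strictly feasible point is
needed~\cite[Theorem~28.2]{Rock}. Consequently,
\begin{equation}\label{eq:mult}
  \varphi(\tilde x)\le\varphi(x)+\norm{\lambda}_\infty\sum_j[g_j(x)]^+
  +\norm{\mu}\norm{Ax-l}\quad\text{for all }x .
\end{equation}
We also use Hoffman's bound~\cite{Hof}: the distance from a point to
the solution set of a consistent finite system of affine equations and
inequalities is at most a constant times the sum of the violations. The
next consequence is known, see~\cite{Li}, and we include its short
proof.

\begin{lemma}\longthmtitle{Quadratic growth of PLQ functions}
  \label{le:growth}
  Let $F$ be convex and PLQ, and let it attain its minimum $F^*$ over
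  an affine subspace $\HH$ on the set $Y^*\ne\emptyset$. On each bounded
  subset of $\HH$ one has $\dist(y,Y^*)^2\le C(F(y)-F^*)$.
\end{lemma}
\begin{IEEEproof}
  Cover the subset by finitely many polytopes $Q\subset\HH$ on which
  $F$ is quadratic. If $Q\cap Y^*=\emptyset$, the bound on $Q$ follows
  from compactness. Otherwise, fix $\bar y\in Q\cap Y^*$. By convexity,
  $F(y)-F^*=c^\top(y-\bar y)+\norm{R(y-\bar y)}^2$ on $Q$ for some
  vector $c$ and matrix $R$. By optimality of $\bar y$, the first term
  is nonnegative on $Q$. Thus $Q\cap Y^*$ consists of the points of $Q$
  with $c^\top(y-\bar y)=0$ and $R(y-\bar y)=0$. Hoffman's bound gives
  $\dist(y,Y^*)\le C(F(y)-F^*)+C(F(y)-F^*)^{1/2}$ on $Q$, and $F$ is
  bounded there.
\end{IEEEproof}

\section{Problem statement}\label{sec:problem}

There are $n\ge2$ units and $h$ time slots. Unit $i$ chooses
$x_i=(I_i;S_i)$, where $I_i\in\real^h$ lists its injections into the
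grid and $S_i$ lists its transfers to storage. It knows a part
$l_i\in\real^h$ of the load $l=\sum_il_i$, any external load being
assigned to one unit. Its cost $f_i(x_i)$ is convex, finite, and
nonnegative. Its constraints are finitely many affine inequalities
$g_{ij}(x_i)\le0$ that define a bounded set~$X_i$. We stack the local
vectors, unit by unit, into $I$, $S$, and $\tilde l=(l_1;\dots;l_n)$,
and write $x=(I;S)\in\real^N$ and $Ax=\sum_iI_i$. The DEDS problem is
\begin{equation}\label{eq:deds}
  \text{minimize}\quad f(x)=\sum_{i=1}^nf_i(x_i)\qquad
  \text{subject to}\quad Ax=l,\quad x_i\in X_i\ \text{ for all } i .
\end{equation}
We assume that~\eqref{eq:deds} is feasible and denote its optimal value
by~$f^*$.

\begin{remark}\longthmtitle{Scope of the model}
  In~\cite{CC}, $f_i(x_i)=\sum_kf_i^{(k)}(I_i^{(k)}+S_i^{(k)})$ with
  continuously differentiable terms. The set $X_i$ is given by
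  $I_i\ge0$ and by two-sided bounds on the generation
  $I_i^{(k)}+S_i^{(k)}$, on its change between slots, and on the stored
  amount $S_i^{(0)}+\sum_{k'=1}^kS_i^{(k')}$. Problem~\eqref{eq:deds}
  contains this model. It also allows nonsmooth costs, storage costs,
  and units for which $S_i$ is absent. \oprocend
\end{remark}

Let $p_i(x_i)=\sum_j[g_{ij}(x_i)]^+$ and $p(x)=\sum_ip_i(x_i)$. We
measure the quality of a schedule by
\[
  \err(x)=|f(x)-f^*|+p(x)+\norm{Ax-l} ,
\]
which vanishes exactly at the solutions. We seek distributed dynamics
whose trajectories have the following properties.
\begin{enumerate}
\item[(C1)] The trajectory is defined on $[0,\infty)$ and has finite
  length, and $x(t)$ converges to a solution $x^*$ of~\eqref{eq:deds}.
\item[(C2)] $\int_0^\infty\err(x(t))\,dt<\infty$.
\item[(C3)] $\err(x(t))=o(1/t)$ as $t\to\infty$.
\item[(C4)] If every $f_i$ is PLQ, then $\norm{x(t)-x^*}\le Ce^{-ct}$
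  for some $c>0$.
\end{enumerate}

Two elementary bounds are used repeatedly. Since the sets $X_i$ are
bounded, Hoffman's bound gives
\begin{equation}\label{eq:coercive}
  \norm{x}\le C(1+p(x)).
\end{equation}
Next, let $\HH=\{x \mid Ax=l\}$, let $\Proj$ be the orthogonal
projection onto $\ker A$, and let $\Proj^\perp=\eye-\Proj$. Then
$\norm{\Proj^\perp x}=\norm{Ax}/\sqrt n$. For
$\zeta=(\zeta_I;\zeta_S)$ we have $\Proj\zeta=(\Pi\zeta_I;\zeta_S)$,
where $\Pi=(\eye_n-\frac1n\ones\ones^\top)\otimes\eye_h$. If $F$ is
convex, $\zeta\in\partial F(x)$, and $y\in\HH$, then
\begin{equation}\label{eq:gap}
  F(x)-F(y)\le\zeta^\top(x-y)
  \le\norm{\Proj\zeta}\norm{\Proj(x-y)}+\norm{\zeta}\norm{Ax-l}.
\end{equation}

\section{Length of descent trajectories}\label{sec:length}

This section develops the tool that replaces the invariance principle
used in~\cite{CC}. We prove a geometric length bound
(Section~\ref{sec:length}-A) and adapt it to dynamics that meet the
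load only asymptotically (Section~\ref{sec:length}-B).

\vspace*{0.5ex}
\emph{A. Oblique descent curves:} In the next statement, $\xi(t)$ plays
the role of an outer normal to a convex set that contains the rest of
the curve. The case $c=1$ is the one treated in~\cite{MP}.

\begin{theorem}\longthmtitle{Length of oblique descent curves}
  \label{th:length}
  For each $d\ge1$ and $c\in(0,1]$ there is $\Lambda(d,c)<\infty$ with
  the following property. Let $\Gamma:J\to\real^d$ be locally absolutely
  continuous on an interval $J$. Suppose that for almost every $t$ with
  $\dot\Gamma(t)\neq0$ there is a unit vector $\xi(t)$ such that
  \begin{equation}\label{eq:oblique}
    \xi(t)^\top\dot\Gamma(t)\le-c\norm{\dot\Gamma(t)},\qquad
    \xi(t)^\top(\Gamma(s)-\Gamma(t))\le0
    \ \text{ for all } s\in J,\ s\ge t .
  \end{equation}
  Then the length of $\Gamma$ is at most $\Lambda(d,c)\diam\Gamma(J)$.
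\end{theorem}

The proof is by induction on the dimension. We reverse time and enlarge
the class of curves so that it is stable under suitable projections.
Let $J$ be a compact interval with $|J|>0$. A $1$-Lipschitz map
$y:J\to\real^d$ is a \emph{$(c,\theta)$-curve} if, for each $t$ in a set
$G\subset J$ of full measure, $\dot y(t)$ exists and there is a vector
$\xi(t)$ with $\norm{\xi(t)}\le1$ and
\begin{equation}\label{eq:ctheta}
  \xi(t)^\top\dot y(t)\ge c,\qquad
  \xi(t)^\top(y(s)-y(t))\le\theta(t-s)
  \ \text{ for all } s\in J,\ s\le t .
\end{equation}
This class is closed under restriction to subintervals, translation of
time, and rescaling of time and space by a common factor.

\begin{proposition}\longthmtitle{Diameter of $(c,\theta)$-curves}
  \label{pr:diam}
  For each $d\ge0$ and $c\in(0,1]$ there are $\theta,\delta\in(0,1]$
  such that every $(c,\theta)$-curve $y:J\to\real^d$ satisfies $\diam
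  y(J)\ge\delta|J|$.
\end{proposition}

The potential in Step~3 below is a variant of the mean width used
in~\cite{MP}. Step~2 is a quantitative differentiation argument, and
Step~4 is a stopping-time argument of Calder\'on--Zygmund type.

\begin{IEEEproof}
  For $d=0$ there are no $(c,\theta)$-curves and the claim is vacuous.
  Let $d\ge1$, and let $\theta',\delta'$ be the constants for
  $(d-1,c/2)$. With $B$ the closed unit ball of $\real^d$, define
  \begin{gather*}
    \rho=\tfrac12\min\{c,\theta'\},\qquad
    \delta_0=\min\{\delta',c/2\},\qquad
    \sigma=\rho\delta_0/12,\qquad
    \eta=\sigma\delta_0^{1/\sigma^2},\\
    \gamma=\frac{\eta}{2}\,
    \frac{(\rho\eta/20)^d}{d!\operatorname{vol}(B)},\qquad
    \theta=\delta=\min\{\eta,\gamma/2\}.
  \end{gather*}
  Note that $\theta=\delta\le\eta\le\min\{\rho,\delta_0\}$. Let $y$ be
  a $(c,\theta)$-curve on $J=[0,T]$. All subintervals below are compact
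  and have positive length. Call a subinterval $K$ \emph{fast} if
  $\diam y(K)\ge\delta_0|K|$.

  \emph{Step 1: if $e$ is a unit vector and $|\xi(t)^\top e|\le\rho$
  for all $t\in G\cap K$, then $\diam Q_ey(K)\ge\delta'|K|$, where
  $Q_e=\eye-ee^\top$.} For $t\in G\cap K$ and $s\le t$ in $K$, we have
  \[
    (Q_e\xi(t))^\top Q_e\dot y(t)\ge c-\rho\ge c/2,\qquad
    (Q_e\xi(t))^\top Q_e(y(s)-y(t))\le(\theta+\rho)(t-s)
    \le\theta'(t-s).
  \]
  Hence $Q_ey$ is a $(c/2,\theta')$-curve on $K$ with values in a space
  of dimension $d-1$, and the induction hypothesis applies. In
  particular, such a $K$ is fast.

  \emph{Step 2: if $K$ is fast, there are $t\in G\cap K$ and $s\in K$
  with $s>t$ and $\xi(t)^\top(y(s)-y(t))>\eta|K|$.} Rescale so that
  $|K|=1$, and suppose the claim fails. Using~\eqref{eq:ctheta} and
  $\theta\le\eta$ for the times $s\le t$, we get
  \begin{equation}\label{eq:twosided}
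    \xi(t)^\top(y(s)-y(t))\le\eta
    \quad\text{for all } t\in G\cap K,\ s\in K .
  \end{equation}
  Put $a=\sigma^2$. The ratio $\norm{y(t_2)-y(t_1)}/(t_2-t_1)^{1-a}$,
  set to zero when $t_1=t_2$, is continuous on the pairs $t_1\le t_2$
  in $K$. Its maximum is at least $\delta_0$. Fix a maximizing pair, and
  let $\Delta=t_2-t_1$ and $v=(y(t_2)-y(t_1))/\Delta$. Then
  $\norm{v}\Delta^a\ge\delta_0$. As $\norm{v}\le1$ and $\Delta\le1$, we
  obtain $\norm{v}\ge\delta_0$ and $\Delta\ge\delta_0^{1/a}$. The latter
  means that $\eta\le\sigma\Delta$.

  For $t=t_1+\tau\Delta$ with $\tau\in[0,1]$, maximality gives
  \[
    \norm{y(t)-y(t_1)}\le\norm{v}\Delta\,\tau^{1-a},\qquad
    \norm{y(t)-y(t_2)}\le\norm{v}\Delta\,(1-\tau)^{1-a}.
  \]
  Moreover $\tau^{2-2a}\le\tau^2+a$ on $[0,1]$, since
  $\tau^{2-2a}(1-\tau^{2a})\le2a\tau\ln(1/\tau)\le a$ for $\tau>0$.
  Therefore
  \begin{align*}
    \norm{y(t)-y(t_1)-(t-t_1)v}^2
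    &=(1-\tau)\norm{y(t)-y(t_1)}^2+\tau\norm{y(t)-y(t_2)}^2
      -\tau(1-\tau)\norm{v}^2\Delta^2\\
    &\le a\norm{v}^2\Delta^2\le(\sigma\Delta)^2 .
  \end{align*}
  So $y$ stays within $\sigma\Delta$ of its chord on $[t_1,t_2]$. Let
  $K'$ be the middle third of this interval and let $t\in G\cap K'$.
  Taking $s=t_2$ and $s=t_1$ in~\eqref{eq:twosided} yields
  \[
    (t_2-t)\,\xi(t)^\top v\le2\sigma\Delta,\qquad
    -(t-t_1)\,\xi(t)^\top v\le2\sigma\Delta .
  \]
  Thus $e=v/\norm{v}$ satisfies $|\xi(t)^\top
  e|\le6\sigma/\delta_0\le\rho$ on $G\cap K'$. By Step~1 and $Q_ev=0$,
  we get $\delta'\Delta/3\le\diam Q_ey(K')\le2\sigma\Delta$. This
  contradicts $\sigma\le\delta'/12$.

  \emph{Step 3: a potential that increases.} For $u\in B$ and $t\in J$,
  let
  \[
    H_t(u)=\max_{s\in[0,t]}\bigl(u^\top y(s)+\theta s\bigr),\qquad
    D_t(u)=H_t(u)-u^\top y(t)-\theta t ,
  \]
  and let $\Phi(t)$ be the average of $H_t$ over $B$. Each $H_t(u)$ is
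  nondecreasing in $t$, and
  \begin{equation}\label{eq:total}
    \Phi(T)-\Phi(0)\le\diam y(J)+\theta T .
  \end{equation}
  The function $D_t(u)$ is convex in $u$ and $4$-Lipschitz in $t$. It
  satisfies $D_t(0)=0$ and, by~\eqref{eq:ctheta}, $D_t(\xi(t))=0$ for
  $t\in G$.

  Suppose that $K$ is fast, that $K\subset\hat K\subset J$ with $|\hat
  K|=2|K|$, and that $\hat K$ is not fast. We claim that $\Phi$
  increases by at least $\gamma|K|$ across $K$. By Step~1, for each unit
  vector $e$ there is $\tau\in G\cap\hat K$ with $|\xi(\tau)^\top
  e|>\rho$. Choose $\tau_1,\dots,\tau_d$ in this way, each time taking
  $e$ orthogonal to the vectors $\xi(\tau_j)$ already selected. Each new
  vector is at distance more than $\rho$ from the span of the earlier
  ones. Hence the simplex $\Sigma\subset B$ with vertices
  $0,\xi(\tau_1),\dots,\xi(\tau_d)$ has volume at least $\rho^d/d!$.

  Take $t<s$ in $K$ from Step~2. We have $D_t\le4|\hat K|=8|K|$ at the
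  vertices of $\Sigma$, and so on all of $\Sigma$. Let $k=\eta/20$ and
  $u=(1-k)\xi(t)+kw$ with $w\in\Sigma$. Then $D_t(u)\le8k|K|$ and
  $\norm{u-\xi(t)}\le2k$, which gives
  \[
    H_s(u)-H_t(u)\ge u^\top(y(s)-y(t))-D_t(u)
    \ge(\eta-2k-8k)|K|=\tfrac{\eta}{2}|K| .
  \]
  These points $u$ fill a subset of $B$ of volume at least
  $(k\rho)^d/d!$, and $H_s\ge H_t$ on the rest of $B$. Hence
  $\Phi(s)-\Phi(t)\ge\gamma|K|$, and the claim follows because $\Phi$ is
  nondecreasing.

  \emph{Step 4: summation.} If $J$ is fast, we are done because
  $\delta\le\delta_0$. Otherwise, consider the maximal fast dyadic
  subintervals of $J$. They have disjoint interiors, and the dyadic
  parent of each is not fast. They cover $G$: at $t\in G$ we have
  $\norm{\dot y(t)}\ge c\ge2\delta_0$, so every short enough interval
  containing $t$ is fast. Summing the bound of Step~3 over these
  intervals and using~\eqref{eq:total}, we obtain $\gamma T\le\diam
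  y(J)+\theta T$. Therefore $\diam y(J)\ge\gamma T/2\ge\delta T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:length}]
  It suffices to treat a compact interval $J$ on which $\Gamma$ has
  length $T>0$. Let $\ell:J\to[0,T]$ be the arc-length function, and
  write $\Gamma(t)=y(T-\ell(t))$ with $y$ a $1$-Lipschitz map. The
  absolutely continuous function $\ell$ maps null sets, and the set
  where $\dot\ell=0$, to null sets. So almost every $\tau\in[0,T]$ has
  the form $T-\ell(t)$, where~\eqref{eq:oblique} holds at $t$ and $\dot
  y(\tau)=-\dot\Gamma(t)/\norm{\dot\Gamma(t)}$. Thus $y$ is a
  $(c,\theta)$-curve for every $\theta\ge0$, and
  Proposition~\ref{pr:diam} gives $T\le\delta^{-1}\diam\Gamma(J)$.
\end{IEEEproof}

\begin{remark}\longthmtitle{Nonsymmetric subgradient flows}
  Let $F$ be convex, and let $B(t)$ be bounded matrices whose symmetric
  parts are uniformly positive definite. Theorem~\ref{th:length}, with
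  $\xi=\zeta/\norm{\zeta}$, shows that every bounded solution of $\dot
  x=-B(t)\zeta$, $\zeta\in\partial F(x)$, has finite length. No control
  on the variation of $B(t)$ is needed. \oprocend
\end{remark}

\vspace*{0.5ex}
\emph{B. Descent with a vanishing load mismatch:} Along a dispatch
dynamics, the cost may increase while the load mismatch is corrected.
We absorb this effect into one additional coordinate.

\begin{lemma}\longthmtitle{Uniform bound on the integrated residual}
  \label{le:residual}
  Let $F:\real^N\to\real$ be convex, let $J\subset[0,\infty)$ be an
  interval, and let $a,b,\sigma,R,Z>0$. Let
  $(x;\omega):J\to\real^{N+m}$, $m\ge0$, be locally absolutely
  continuous with $\norm{(x;\omega)}\le R$. Let $\zeta(t)\in\partial
  F(x(t))$ be measurable with $\norm{\zeta}\le Z$. Define
  \[
    r=\bigl(\norm{\Proj\zeta}^2+\norm{\omega}^2+e^{-\sigma t}\bigr)^{1/2}
  \]
  and suppose that, almost everywhere on $J$,
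  \begin{equation}\label{eq:hyp}
    \zeta^\top\dot x+\omega^\top\dot\omega\le-ar^2+be^{-\sigma t},
    \qquad \norm{(\dot x;\dot\omega)}\le br,
    \qquad Z\norm{A\dot x}\le be^{-\sigma t}.
  \end{equation}
  Then $\int_Jr\,dt$ is bounded by a constant that depends only on
  $N+m$, $a$, $b$, $\sigma$, and $R$.
\end{lemma}
\begin{IEEEproof}
  Let $u=e^{-\sigma t/2}$ and $k=b/\sigma$, and define
  $\Gamma=(x;\omega;u)$ and $\Xi=(\Proj\zeta;\omega;4ku)\ne0$.
  By~\eqref{eq:chain} and the first inequality in~\eqref{eq:hyp}, the
  function $E=F(x)+\frac12\norm{\omega}^2+ku^2$ is nonincreasing. For
  $s\ge t$, the third inequality gives
  $Z\norm{\Proj^\perp(x(s)-x(t))}\le k(u(t)^2-u(s)^2)$. By convexity,
  \begin{align*}
    0\ge E(s)-E(t)
    &\ge(\Proj\zeta(t))^\top(x(s)-x(t))
      +\omega(t)^\top(\omega(s)-\omega(t))+2k(u(s)^2-u(t)^2)\\
    &\ge\Xi(t)^\top(\Gamma(s)-\Gamma(t)).
  \end{align*}
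  Since $4ku\dot u=-2bu^2$, we also have
  \[
    \Xi^\top\dot\Gamma=\zeta^\top\dot x+\omega^\top\dot\omega
    -\zeta^\top\Proj^\perp\dot x-2bu^2\le-ar^2 .
  \]
  Now $\norm{\Xi}\le(1+4k)r$ and $\norm{\dot\Gamma}\le(b+\sigma)r$.
  Hence~\eqref{eq:oblique} holds with $\xi=\Xi/\norm{\Xi}$ and
  $c=\min\{1,a/((1+4k)(b+\sigma))\}$. The last display also gives
  $ar\le(1+4k)\norm{\dot\Gamma}$. As $\diam\Gamma(J)\le2R+1$, the result
  follows from Theorem~\ref{th:length}.
\end{IEEEproof}

\begin{proposition}\longthmtitle{Convergence to a point and rates}
  \label{pr:rates}
  Let the hypotheses of Lemma~\ref{le:residual} hold on
  $J=[t_0,\infty)$. Suppose that $\norm{Ax-l}\le Ce^{-\sigma t}$ and
  that $F$ attains its minimum $F^*$ over $\HH$. Then $(x;\omega)$ has
  finite length and converges to $(x^*;0)$, where $x^*$ minimizes $F$
  over $\HH$. The gap $|F(x(t))-F^*|$ is integrable and $o(1/t)$. If $F$
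  is PLQ, then $(x;\omega)$ converges exponentially.
\end{proposition}
\begin{IEEEproof}
  By Lemma~\ref{le:residual}, $r$ is integrable, so~\eqref{eq:hyp}
  gives finite length and hence convergence. Let $y(t)$ be the
  projection of $x(t)$ onto $\HH$. Then $|F(x)-F(y)|\le Ce^{-\sigma t}$.
  For $k$ large enough, the function
  $E=F(x)-F^*+\frac12\norm{\omega}^2+ke^{-\sigma t}$ therefore
  satisfies
  \begin{equation}\label{eq:E}
    \dot E\le-ar^2,\qquad
    E\ge F(y)-F^*+\tfrac12\norm{\omega}^2\ge0 .
  \end{equation}
  Let $y^*(t)$ be the minimizer of $F$ over $\HH$ closest to $y(t)$.
  From~\eqref{eq:gap} and $\Proj(x-y^*)=y-y^*$,
  \begin{equation}\label{eq:Eupper}
    E\le r\norm{y-y^*}+Cr^2 .
  \end{equation}
  Both $r$ and $\norm{y-y^*}$ are bounded, so $E\le Cr$ is integrable.
  Since $E$ is nonincreasing, $tE(t)\le2\int_{t/2}^tE\to0$.
  By~\eqref{eq:E}, the limit has the stated form and $|F(x)-F^*|\le
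  E+Ce^{-\sigma t}$.

  If $F$ is PLQ, Lemma~\ref{le:growth} and~\eqref{eq:E} give
  $\norm{y-y^*}\le C\sqrt E$. Then~\eqref{eq:Eupper} and Young's
  inequality give $E\le Cr^2$, so $E$ decays exponentially. Finally,
  $\int_t^{t+1}r\le(E(t)/a)^{1/2}$ by the Cauchy--Schwarz inequality.
  Summing over $t,t+1,\dots$ shows that the length remaining after time
  $t$ decays exponentially.
\end{IEEEproof}

\section{Distributed algorithmic solutions}\label{sec:main}

We apply these results first to the dynamics of~\cite{CC}
(Section~\ref{sec:main}-A) and then to a design that needs no tuning
(Section~\ref{sec:main}-B).

\vspace*{0.5ex}
\emph{A. The \daclgg{} coordination algorithm:} Fix a strongly
connected, weight-balanced digraph. Let $\bL=\Lap\otimes\eye_h$ and
$f^\eps=f+p/\eps$. For parameters $\eps,\alpha,\beta,\nu_1,\nu_2>0$,
the dynamics of~\cite{CC} is
\begin{subequations}\label{eq:dac}
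  \begin{align}
    \dot I&=-\bL\zeta_I+\nu_1z, &
    \dot S&=-\zeta_S,\qquad (\zeta_I;\zeta_S)\in\partial f^\eps(x),\\
    \dot z&=-\alpha z-\beta\bL z-v+\nu_2(\tilde l-I), &
    \dot v&=\alpha\beta\bL z .
  \end{align}
\end{subequations}
Here $\zeta_I$ and $\zeta_S$ are the two blocks of one subgradient,
which the units can select locally because $f^\eps$ is separable.
In~\cite{CC} the dynamics is written with the two partial
subdifferentials. It has to be read in the joint sense used here, since
independent selections create nonoptimal equilibria (see
Section~\ref{sec:examples}).

\begin{theorem}\longthmtitle{Finite length and rates for the \daclgg{}
    dynamics}\label{th:dac}
  Suppose that $1/\eps>\norm{\lambda}_\infty$ for some Lagrange
  multiplier $(\lambda,\mu)$ of~\eqref{eq:deds}, and that
  \begin{equation}\label{eq:gain}
    \nu_1\nu_2\,\chi<\alpha\beta\lambda_2^2 .
  \end{equation}
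  Then every trajectory of~\eqref{eq:dac} with $\sum_iv_i(0)=0$
  satisfies (C1)--(C4). Moreover, $z\to0$ and $v\to\nu_2(\tilde
  l-I^*)$, where $x^*=(I^*;S^*)$.
\end{theorem}
\begin{IEEEproof}
  We begin with the load mismatch. Following~\cite{CC}, let
  $q=v+\alpha z-\nu_2(\tilde l-I)$, so that
  \[
    \dot z=-\beta\bL z-q,\qquad
    \dot q=\nu_1\nu_2z-\alpha q-\nu_2\bL\zeta_I .
  \]
  Write $\hat z=\Pi z$ and $\bar z=z-\hat z$, and split $q$ likewise.
  Since $\Pi\bL=\bL\Pi=\bL$, we have $\dot{\bar z}=-\bar q$ and
  $\dot{\bar q}=\nu_1\nu_2\bar z-\alpha\bar q$, which is a Hurwitz
  linear system. The sum $\sum_iv_i$ stays zero, so
  $\nu_2(Ax-l)=\sum_i(q_i-\alpha z_i)$. Also, $A\dot
  x=\nu_1\sum_iz_i$. Hence, for some $\sigma>0$,
  \begin{equation}\label{eq:mismatch}
    \norm{\bar z}+\norm{\bar q}+\norm{Ax-l}+\norm{A\dot x}
    \le Ce^{-\sigma t}.
  \end{equation}

  Next we derive a dissipation inequality, using a weighted form of the
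  function in~\cite{CC}. By~\eqref{eq:gain} there is $\varrho>0$ with
  \begin{equation}\label{eq:weight}
    \frac{\nu_1}{\varrho\beta\nu_2\lambda_2^2}
    +\frac{\varrho\nu_2^2\chi}{4\alpha}<1 ,
  \end{equation}
  because the minimum of the left-hand side over $\varrho$ is
  $(\nu_1\nu_2\chi/(\alpha\beta\lambda_2^2))^{1/2}$. Define
  \[
    \omega=\sqrt\varrho\,(\sqrt{\nu_1\nu_2}\,\hat z;\hat q),\qquad
    V=f^\eps(x)+\tfrac12\norm{\omega}^2,\qquad
    W=\norm{\Proj\zeta}^2+\norm{\omega}^2,\qquad
    Q=\zeta_I^\top\bL\zeta_I .
  \]
  We have $\norm{\Pi\zeta_I}^2\le2Q/\lambda_2$ and
  $\norm{\bL\zeta_I}^2\le\chi Q$. By~\eqref{eq:lap}
  and~\eqref{eq:chain},
  \begin{align*}
    \dot V&=-Q-\norm{\zeta_S}^2+\nu_1\zeta_I^\top(\hat z+\bar z)
      -\varrho\bigl(\beta\nu_1\nu_2\hat z^\top\bL\hat z
      +\alpha\norm{\hat q}^2+\nu_2\hat q^\top\bL\zeta_I\bigr)\\
    &\le-\norm{\zeta_S}^2+\nu_1\norm{\zeta}\norm{\bar z}
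      -\Bigl[Q-\nu_1\sqrt{2Q/\lambda_2}\,\norm{\hat z}
      +\tfrac12\varrho\beta\nu_1\nu_2\lambda_2\norm{\hat z}^2
      -\varrho\nu_2\sqrt{\chi Q}\,\norm{\hat q}
      +\varrho\alpha\norm{\hat q}^2\Bigr].
  \end{align*}
  The bracket is a quadratic form in $(\sqrt Q,\norm{\hat z},\norm{\hat
  q})$. Completing the squares in the last two variables shows that it
  is positive definite under~\eqref{eq:weight}. Together with the
  equations of motion, this gives, for some $a>0$,
  \begin{equation}\label{eq:diss}
    \dot V\le-2aW+Ce^{-\sigma t}\norm{\zeta},\qquad
    \norm{(\dot x;\dot\omega)}\le C(\sqrt W+e^{-\sigma t}).
  \end{equation}

  We now prove boundedness, which is where~\cite{CC} uses its regularity
  assumption. By~\eqref{eq:mismatch}, $\Proj^\perp x$ is bounded. For
  $\zeta\neq0$, the subgradient inequality and $f^\eps\ge0$ give
  \[
    C\ge f^\eps\bigl(\Proj^\perp x+\zeta/\norm{\zeta}\bigr)
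    \ge\norm{\zeta}-\norm{\Proj\zeta}\norm{x}.
  \]
  Substituting in~\eqref{eq:diss} and using Young's inequality, we get
  $\dot V\le-aW+Ce^{-\sigma t}(1+\norm{x}^2)$. Let $D(t)=\int_0^tW$.
  The second bound in~\eqref{eq:diss} and the Cauchy--Schwarz inequality
  give $\norm{x(t)}^2\le C(1+tD(t))$. Thus, on the interval of existence,
  \[
    V(t)+aD(t)\le C+C\int_0^tse^{-\sigma s}D(s)\,ds .
  \]
  Since $V\ge0$, Gronwall's inequality shows that $D$ is bounded, and
  then so is $V$. By~\eqref{eq:coercive} and~\eqref{eq:mismatch}, the
  whole state is bounded. The trajectory is therefore defined on
  $[0,\infty)$, and $\zeta$ is bounded.

  It follows from~\eqref{eq:mismatch} and~\eqref{eq:diss}
  that~\eqref{eq:hyp} holds on $[0,\infty)$ for $b$ large enough.
  Moreover, \eqref{eq:mult} gives
  \[
    f^\eps(x)-f^*\ge(1/\eps-\norm{\lambda}_\infty)\,p(x)
    -\norm{\mu}\norm{Ax-l}.
  \]
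  So the minimum of $f^\eps$ over $\HH$ is $f^*$, the minimizers are
  the solutions of~\eqref{eq:deds}, and $\err(x)\le
  C(|f^\eps(x)-f^*|+\norm{Ax-l})$. Also, $f^\eps$ is PLQ when the $f_i$
  are. The state is an affine function of $(x,\omega,\bar z,\bar q)$,
  and $(\bar z,\bar q)$ has finite length. All claims now follow from
  Proposition~\ref{pr:rates} with $F=f^\eps$.
\end{IEEEproof}

\begin{remark}\longthmtitle{Comparison with the hypotheses of~\cite{CC}}
  The bound on $\eps$ in~\cite{CC} is obtained from a strong Slater
  point precisely to ensure $1/\eps>\norm{\lambda}_\infty$. The gain
  condition there is
  \[
    \frac{\nu_1}{\beta\nu_2\lambda_2}
    +\frac{\nu_2^2\norm{\Lap}^2}{2\alpha}<\lambda_2 .
  \]
  By the arithmetic-geometric mean inequality, it forces
  $2\nu_1\nu_2\norm{\Lap}^2<\alpha\beta\lambda_2^3$, which
  implies~\eqref{eq:gain} by~\eqref{eq:chi}. Hence Theorem~\ref{th:dac}
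  applies whenever \cite[Theorem~4.5]{CC} does, and it makes no use
  of~\cite[Assumption~4.2]{CC}. On the directed cycle with unit weights,
  $\chi=2$ and $\lambda_2$ has order $n^{-2}$. The admissible size of
  $\nu_1\nu_2/(\alpha\beta)$ then improves from order $n^{-6}$ to order
  $n^{-4}$. \oprocend
\end{remark}

\vspace*{0.5ex}
\emph{B. A tuning-free algorithm for general digraphs:}
Theorem~\ref{th:dac} still needs weight balance and two inequalities
that no unit can check alone. We now remove these requirements and allow
the following networks.

\begin{assumption}\longthmtitle{Communication network}\label{as:net}
  The map $t\mapsto\Adj(t)$ is piecewise continuous, with values in a
  compact set of adjacency matrices of strongly connected digraphs.
  There is a vector $\pi$ with positive entries such that $\Mlap\pi=0$
  for each matrix in this set. \oprocend
\end{assumption}

Every fixed strongly connected digraph satisfies the assumption. So does
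switching among finitely many strongly connected, weight-balanced
digraphs. The units need not know~$\pi$.

Unit $i$ picks any $\alpha_i>0$ and $\kappa_i^0>0$ and runs
\begin{subequations}\label{eq:free}
  \begin{align}
    \dot I_i&=-\dot v_i+\alpha_i(l_i-I_i-v_i), &
    \dot S_i&=-\zeta_{S,i},\\
    \dot v_i&=\textstyle\sum_j
      (a_{ji}w_i\zeta_{I,i}-a_{ij}w_j\zeta_{I,j}), &
    \dot w_i&=\textstyle\sum_j(a_{ij}w_j-a_{ji}w_i),\\
    \dot\vartheta_i&=\min\{1,p_i(x_i)\}, &
    \kappa_i&=\kappa_i^0+\lfloor\vartheta_i\rfloor ,
  \end{align}
\end{subequations}
where $v_i\in\real^h$, the variables $w_i$ and $\vartheta_i$ are scalar,
and
\[
  \zeta=(\zeta_I;\zeta_S)\in\partial F_\kappa(x),\qquad
  F_\kappa(x)=\sum_{i=1}^n
  \bigl(f_i(x_i)+\kappa_ip_i(x_i)+p_i(x_i)^2\bigr).
\]
The initial schedule is arbitrary. The other variables start with
$\sum_iv_i(0)=0$, $w_i(0)>0$, and $\vartheta_i(0)=0$. For instance, each
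unit may take $v_i(0)=0$ and $w_i(0)=1$. Successive jumps of $\kappa_i$
are at least one time unit apart, and trajectories are concatenated at
the jumps.

The exchange of subgradients is the Laplacian-gradient mechanism
of~\cite{CC15}. The variable $w$ is a push-sum weight~\cite{KDG} that
balances the graph asymptotically, in the spirit of~\cite{ZLWJ,Lian2}.
Raising a penalty weight in response to violations follows the idea
of~\cite{JLQ,Lian1}. We raise it in unit steps, which allows
Lemma~\ref{le:residual} to show that the adaptation stops.

\begin{theorem}\longthmtitle{Convergence without weight balance or
    tuning}\label{th:free}
  Let Assumption~\ref{as:net} hold, and suppose that $f_i(x_i)\le
  C(1+\norm{x_i}^2)$ for all $i$ and $x_i$. For all positive $\alpha_i$
  and $\kappa_i^0$, every trajectory of~\eqref{eq:free} initialized as
  above satisfies (C1), (C2), and (C4), and $\kappa$ jumps only finitely
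  many times. Property (C3) holds as well whenever $\kappa^0$ lies
  outside a Lebesgue-null subset of $\real^n$ that depends only on the
  data of~\eqref{eq:deds}.
\end{theorem}
\begin{IEEEproof}
  \emph{Step 1: the linear subsystems.} Since $\ones^\top\Mlap=0$, the
  sums $\sum_iv_i$ and $\sum_iw_i$ are constant. The vectors
  $e_i=l_i-I_i-v_i$ obey $\dot e_i=-\alpha_ie_i$ and add up to $l-Ax$.

  Scale $\pi$ so that $\ones^\top\pi=\ones^\top w(0)$. The matrix
  $\mathsf B(t)=\Mlap(t)\diag(\pi)$ has zero row and column sums. It is
  the Laplacian of the strongly connected, weight-balanced digraph with
  weights $a_{ij}\pi_j$. By~\eqref{eq:lap} and compactness, there is
  $a\in(0,1]$ such that $y^\top\mathsf B(t)y\ge a\norm{y-\bar y\ones}^2$
  for all $t$ and $y\in\real^n$, where $\bar y$ is the mean of the
  entries of~$y$. Let $\phi=\diag(\pi)^{-1}(w-\pi)$. Then $\dot
  w=-\mathsf B\phi$ and $\pi^\top\phi=0$. The latter gives
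  $\sum_i\pi_i\phi_i^2\le\sum_i\pi_i(\phi_i-\bar\phi)^2$, and so
  \[
    \frac{d}{dt}\sum_i\pi_i\phi_i^2=-2\phi^\top\mathsf B\phi
    \le-\frac{2a}{\max_i\pi_i}\sum_i\pi_i\phi_i^2 .
  \]
  Consequently, for some $\sigma>0$,
  \begin{equation}\label{eq:lin}
    \norm{w-\pi}+\norm{e}+\norm{Ax-l}+\norm{A\dot x}\le Ce^{-2\sigma t}.
  \end{equation}
  In particular, $\norm{\dot I+(\mathsf B\otimes\eye_h)\zeta_I}\le
  Ce^{-2\sigma t}(1+\norm{\zeta})$, which yields
  \begin{equation}\label{eq:basic}
    \zeta^\top\dot x\le-a\norm{\Proj\zeta}^2
      +Ce^{-2\sigma t}(1+\norm{\zeta})^2,\qquad
    \norm{\dot x}\le C\norm{\Proj\zeta}
      +Ce^{-2\sigma t}(1+\norm{\zeta}).
  \end{equation}
  The subgradients of a nonnegative convex function with at most
  quadratic growth grow at most linearly. To see this, apply the
  subgradient inequality with a step of length $1+\norm{x}$ along the
  subgradient. As the $p_i$ are globally Lipschitz and
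  $\vartheta_i(t)\le t$, we get
  \begin{equation}\label{eq:zeta}
    \norm{\zeta}\le C(1+\norm{\kappa}+\norm{x}),\qquad
    \norm{\kappa(t)}\le C(1+t).
  \end{equation}
  So there is no escape in finite time.

  \emph{Step 2: the schedule is bounded.} Let
  $\psi=(1+F_\kappa(x))^{1/2}\ge1$. The quadratic penalty gives
  $p(x)\le\sqrt n\,\psi$. By~\eqref{eq:coercive} and~\eqref{eq:zeta},
  $\norm{x}\le C\psi$ and $1+\norm{\zeta}\le C(1+t)\psi$.
  Apply~\eqref{eq:gap} with $y$ a fixed solution of~\eqref{eq:deds}, for
  which $F_\kappa(y)=f^*$. This gives
  \[
    \psi^2\le1+f^*+C\psi\norm{\Proj\zeta}+C(1+t)e^{-2\sigma t}\psi ,
  \]
  and hence $\psi\le C(1+\norm{\Proj\zeta})$. Between jumps,
  $2\psi\dot\psi=\zeta^\top\dot x$. By~\eqref{eq:basic} and
  $(1+t)^2e^{-2\sigma t}\to0$, there are $c>0$ and $t_0$ such that
  $\dot\psi\le-c\psi+C$ for almost all $t\ge t_0$. At a jump, $\psi^2$
  grows by at most $p(x)\le\sqrt n\,\psi$, so $\psi$ grows by at most
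  $\sqrt n$. A half-open interval of unit length contains at most $n$
  jump times. Therefore
  \[
    \psi(t)\le\psi(t_0)+C/c+n^{3/2}/(1-e^{-c})
    \quad\text{for } t\ge t_0 ,
  \]
  and $x$ is bounded.

  \emph{Step 3: the adaptation stops.} Let $J$ be any interval on which
  $\kappa$ is constant, and let $t_1$ be its left endpoint.
  By~\eqref{eq:zeta} and Step~2, $\norm{\zeta}\le Z=C(1+t_1)$ on $J$,
  and $Z\le C(1+t)$ there. Since $(1+t)^2e^{-\sigma t}$ is bounded,
  \eqref{eq:lin} and~\eqref{eq:basic} give~\eqref{eq:hyp} with
  $F=F_\kappa$, $m=0$, and constants $a,b,\sigma,R$ that do not depend
  on~$J$. Lemma~\ref{le:residual} thus provides one constant $C_0$ such
  that
  \begin{equation}\label{eq:uniform}
    \int_Jr\,dt\le C_0\quad\text{for all such } J,\qquad
    r=(\norm{\Proj\zeta}^2+e^{-\sigma t})^{1/2}.
  \end{equation}

  Suppose that $U=\{i \mid \vartheta_i(t)\to\infty\}$ is nonempty. The
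  weights $\kappa_i$ with $i\notin U$ are eventually constant. For large
  $t$ we can therefore write $F_\kappa=\varphi+\sum_{i\in
  U}\kappa_ip_i$, where $\varphi$ is a fixed convex function. It is
  coercive because $\varphi\ge\sum_ip_i^2$. Let $\tilde x$ minimize
  $\varphi$ over the nonempty set $\{x\in\HH \mid x_i\in X_i\text{ for
  }i\in U\}$. Then $F_\kappa(\tilde x)=\varphi(\tilde x)$.
  Applying~\eqref{eq:mult} to this problem, we find a constant $K$ such
  that, for almost all large~$t$,
  \[
    \sum_{i\in U}(\kappa_i-K)\,p_i(x_i)
    \le F_\kappa(x)-F_\kappa(\tilde x)+K\norm{Ax-l}\le Cr .
  \]
  The last inequality uses~\eqref{eq:gap}, \eqref{eq:lin},
  \eqref{eq:zeta}, and Step~2. Since $\kappa_i\to\infty$ for $i\in U$,
  \eqref{eq:uniform} shows that
  \[
    \int_Jp_i(x_i)\,dt<1/n\quad\text{for all } i\in U
  \]
  on every sufficiently late interval $J$ between consecutive jump
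  times. Among $n+1$ consecutive late jump times, some unit $i\in U$
  jumps twice. Its variable $\vartheta_i$ then grows by at least one
  over at most $n$ such intervals, which contradicts
  $\dot\vartheta_i\le p_i$. Hence $U$ is empty. So $\vartheta$ is
  bounded, and $\kappa$ equals a constant $\bar\kappa$ from some time
  on.

  \emph{Step 4: convergence.} Proposition~\ref{pr:rates} applies to
  $F=F_{\bar\kappa}$ after the last jump. Thus $x$ has finite length
  and converges to a minimizer $x^*$ of $F_{\bar\kappa}$ over $\HH$.
  Because $\vartheta$ and $x$ are bounded, $p(x(t))$ is integrable, and
  so $p(x^*)=0$. Hence $x^*$ is feasible. Since $F_{\bar\kappa}=f$ at
  feasible points, $x^*$ solves~\eqref{eq:deds} and $\min_\HH
  F_{\bar\kappa}=f^*$. The variables $w$ and $e$ have exponentially
  decaying derivatives, $v=\tilde l-I-e$, and each $\vartheta_i$ is
  monotone and bounded. This proves (C1). Along the trajectory,
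  \begin{equation}\label{eq:errbound}
    \err(x)\le|F_{\bar\kappa}(x)-f^*|+Cp(x)+\norm{Ax-l},
  \end{equation}
  and each term is integrable, which is (C2). If the $f_i$ are PLQ, so
  is $F_{\bar\kappa}$, and Proposition~\ref{pr:rates} gives (C4).

  It remains to prove (C3). The function $\kappa\mapsto\min_\HH
  F_\kappa$ is concave on the positive orthant and is at most $f^*$. The
  set $\mathcal C$ where it equals $f^*$ is therefore convex, and its
  boundary $\operatorname{bd}\mathcal C$ is Lebesgue-null. So is
  $\mathcal N=\operatorname{bd}\mathcal C+\mathbb Z^n$. We have shown
  that $\bar\kappa\in\mathcal C$, and $\bar\kappa-\kappa^0\in\mathbb
  Z^n$. If $\kappa^0\notin\mathcal N$, then $\bar\kappa$ is interior to
  $\mathcal C$, and $\bar\kappa-s\ones\in\mathcal C$ for some $s>0$.
  This implies $s\,p(y)\le F_{\bar\kappa}(y)-f^*$ for all $y\in\HH$.
  Taking for $y$ the projection of $x(t)$ onto $\HH$, we get $p(x)\le
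  C|F_{\bar\kappa}(x)-f^*|+Ce^{-2\sigma t}$. Now (C3) follows
  from~\eqref{eq:errbound} and Proposition~\ref{pr:rates}.
\end{IEEEproof}

\begin{remark}\longthmtitle{Costs of arbitrary growth}\label{re:growth}
  The growth bound in Theorem~\ref{th:free} holds for all PLQ costs.
  Any other unit can enforce it locally by replacing $f_i$ with
  $\inf_y\{f_i(y)+K_i\norm{\cdot-y}\}$, where $K_i$ bounds the
  subgradients of $f_i$ on $X_i$. This function is convex, nonnegative,
  Lipschitz, and equal to $f_i$ on $X_i$. Problem~\eqref{eq:deds} is
  unchanged. On bounded sets the two costs differ by at most $Cp_i$, so
  (C1)--(C3) carry over to the original cost. \oprocend
\end{remark}

\begin{remark}\longthmtitle{Distributed implementation and selection of
    parameters}
  In~\eqref{eq:free}, unit $i$ broadcasts the $h+1$ numbers
  $(w_i;w_i\zeta_{I,i})$, compared with $2h$ in~\eqref{eq:dac}. As in
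  other push-sum schemes, it must know the total weight $\sum_ja_{ji}$
  of the links on which it transmits. It needs no information about $n$,
  the spectrum of the Laplacian, or the multipliers. This removes the
  need to estimate the Slater parameter, a difficulty pointed out
  in~\cite[Remark~4.7]{CC}. If the units draw the $\kappa_i^0$
  independently and uniformly from $[1,2]$, then (C3) holds with
  probability one. \oprocend
\end{remark}

\section{Examples}\label{sec:examples}

Two instances that can be solved by hand show the limits of the
results. Both have $n=2$, $h=1$, and $a_{12}=a_{21}=1$, with constraints
$I_i\ge0$ and $1\le I_i+S_i\le5$.

\emph{Sharpness of the rates:} Let $f_i=|I_i+S_i-2|^k$ with $k>2$,
storage limits $|S_i|\le1$, and loads $l_i=2$. Then $f^*=0$. The
solutions form a segment, although each cost is strictly convex in the
generated power. Start from $I_i=2$ and $S_i=1/2$, with $z=v=0$ and
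$w=\ones$. Both~\eqref{eq:dac} and~\eqref{eq:free} have the trajectory
$I_i\equiv2$, $\dot S_i=-kS_i^{k-1}$. It stays in the interior of the
sets $X_i$, so the modification in Remark~\ref{re:growth} does not
affect it. Its error $2S_1(t)^k$ has exact order $t^{-k/(k-2)}$. Since
$k$ is arbitrary, no bound $O(t^{-1-\delta})$ with $\delta>0$ holds for
all convex costs. In particular, (C4) does not extend to all convex
costs.

\emph{Need for a joint subgradient:} Let $f_1=(I_1+S_1)^2$ and
$f_2=\frac12(I_2+S_2)^2$, with $S_1\in[-1,1]$, $S_2\in[0,2]$, and
$l=3$. The point $I=(1;2)$, $S=(0;0)$ has cost~$3$. It is not optimal,
because $I=(2;1)$, $S=(-1;0)$ is feasible and has cost $3/2$. At the
first point,
\[
  \partial_{I_1}f^\eps=\partial_{S_1}f^\eps=\partial_{S_2}f^\eps
  =[2-1/\eps,\,2],\qquad \partial_{I_2}f^\eps=\{2\}.
\]
For every $\eps\le1/2$, independent selections allow $\zeta_I=(2;2)$ and
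$\zeta_S=0$. With $z=0$ and $v=\nu_2(\tilde l-I)$, this would be an
equilibrium of~\eqref{eq:dac}. A joint subgradient at this point has
$\zeta_{I,1}=\zeta_{S,1}$, which excludes that choice.

\section{Conclusions}

We have shown that bounded curves descending through convex sets at a
definite angle have finite length. For dispatch with storage over
digraphs, this gives convergence to a single schedule, an integrable
error of order $o(1/t)$, and exponential convergence for PLQ costs. It
also allows the penalty weights to be found online in finitely many
updates, with no condition on the gains and no weight balance. Several
questions remain open. The constant $\Lambda(d,c)$ from our proof grows
very quickly with $d$, and we do not give explicit constants in the
rates. The algorithms run in continuous time and meet the local
constraints only asymptotically. Finally, Assumption~\ref{as:net} does
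not cover arbitrary switching among unbalanced digraphs, or networks
that are only jointly connected, for which~\cite{Yang,AH} give
guarantees of a different kind.

\end{document}
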